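\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cmll}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mall}{\textsf{MALL}$^-$}
\newcommand{\Logspace}{\textsf{Logspace}}
\newcommand{\bdd}{\textsf{BDD}}
\newcommand{\dom}{\operatorname{dom}}

\title{\textsf{MALL} proof equivalence: \Logspace{} witnesses,\\ quadratic distance and subquadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two cut-free proofs are equivalent when a sequence of rule permutations leads from one to the other. Bagnol showed that for \mall{} (multiplicative-additive linear logic without units) this relation is \Logspace-complete. His algorithm compares invariants of the two proofs. It produces no permutations and gives no bound on their number.

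We strengthen this theorem in three ways. First, the sequence of permutations itself can be computed in logarithmic space. Second, equivalent proofs with $m$ and $n$ rules are always at most $mn$ permutations apart, which for $m=n$ is optimal up to a constant factor. Third, equivalence can be decided in deterministic time $O(N^{1.71})$ on inputs of size $N$, hence in the worst case faster than the permutations can be performed. The same time bound holds for equivalence of binary decision trees, where the classical deterministic bound is quadratic.
\end{abstract}

\section{Introduction}

\subsection*{Rule permutations: from deciding to witnessing}

A proof in sequent calculus puts its rules in some order, even where nothing depends on that order. Proof equivalence forgets these choices, and deciding it is a word problem whose relations are the permutations of adjacent rules. In linear logic~\cite{Gir} its difficulty depends heavily on the fragment. For multiplicatives with units it is \textsf{Pspace}-complete~\cite{HeHo}.

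For \mall{} the problem is decidable~\cite{CP}, and the proofnets of Hughes and van Glabbeek are a complete invariant for it~\cite{HvG,vGH}, of exponential size in general. Bagnol compressed this invariant into a family of decision trees and deduced that the problem is \Logspace-complete~\cite{B15}. The journal version~\cite{B17} corrects a proof of the original article by making the exchange rule explicit.

These results leave open how many permutations are needed and how hard they are to find. The obstacle is the permutation of $\otimes$ with $\with$, which copies a whole subproof (see~\cite{HH} for a discussion of its special status). To undo it, one must first make two subproofs identical, and that is a new instance of the problem. We are not aware of any earlier polynomial bound on the number of permutations.

We prove that $mn$ permutations suffice for proofs with $m$ and $n$ rules, and that a sequence of at most $m^{1.59}n$ permutations can be computed in logarithmic space. The basic strategy, moving the last rule of one proof to the bottom of the other, is standard in such completeness arguments. What we add is a description of the intermediate proofs as \emph{projections} of the inputs, each given by two pointers, and a way of paying for the nested instances.

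\subsection*{Binary decision diagrams}

As in~\cite{B15}, a binary decision diagram (\bdd) is here a tree, without sharing. The \Logspace{} algorithm examines all pairs of leaves, and its author points out that it is wasteful in time. The best earlier deterministic bound we know for equivalence of two such trees is the product of their sizes~\cite{Zan}. With randomness, the fingerprints of Blum, Chandra and Wegman~\cite{BCW} give nearly linear time.

We obtain deterministic time $O(N^{1.71})$, for \bdd{} and for \mall{} proofs. The algorithm chooses at each step between the Shannon expansion and the two Davio expansions, as in the pseudo-Kronecker expressions of switching theory~\cite{DDT}. We show that a greedy choice has subquadratic cost.

\subsection*{Model of computation}

A proof is given by its conclusion and its tree of rules. Each rule points to the subformula occurrence it introduces, and each axiom to its two atoms. If all sequents are written out, with or without exchange rules, these pointers are recovered by tracking occurrences, either in logarithmic space or in nearly linear time. Time is measured on a RAM with words of $O(\log N)$ bits.

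\subsection*{Outline of the paper}

Section~\ref{sec:equiv} introduces projections and relates them to permutations. Section~\ref{sec:find} proves the quadratic bound and gives the \Logspace{} construction. Section~\ref{sec:bdd} contains the subquadratic algorithm and ends with the main result, Theorem~\ref{th:main}.

\section{Proof equivalence in \mall}\label{sec:equiv}

Formulas are built from atoms $\alpha,\alpha^\star,\dots$ with $\parr,\otimes,\oplus,\with$. Proofs are cut-free, have atomic axioms and are taken modulo exchange. The rules are
\[
\frac{}{\alpha,\alpha^\star}\qquad
\frac{\Gamma,A,B}{\Gamma,A\parr B}\qquad
\frac{\Gamma,A\quad\Delta,B}{\Gamma,\Delta,A\otimes B}\qquad
\frac{\Gamma,A_i}{\Gamma,A_0\oplus A_1}\qquad
\frac{\Gamma,A\quad\Gamma,B}{\Gamma,A\with B}.
\]
Every formula in a proof is identified with an \emph{occurrence} of a subformula of the final conclusion. Each occurrence of $\with$ also serves as a Boolean variable, with $0$ for left and $1$ for right.

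\begin{notation}
The size $|\pi|$ of a proof is its number of rules, axioms included. For a rule $u$ of $\pi$ we write:
\begin{itemize}
\item $\pi_u$ for the subproof ending at $u$, and $\Gamma_u$ for its conclusion;
\item $F_u$ for the set of all occurrences of subformulas in $\Gamma_u$;
\item $c_u$ for the occurrence introduced by $u$ (the positive atom if $u$ is an axiom);
\item $u_i$ for the \emph{premises} of $u$, that is, the rules immediately above it;
\item $\rho_u$ for the partial valuation recording the sides taken at the $\with$ rules strictly below $u$.
\end{itemize}
We write $r(\pi_i)_i$ for the proof obtained by applying the rule $r$ to the proofs $\pi_i$.
\end{notation}

Note that $\dom\rho_u$ is disjoint from $F_u$.

A \emph{permutation} exchanges two consecutive rules whose principal formulas both belong to the conclusion of the lower one, and keeps the subproofs above them. If the lower rule is a $\with$, the other rule must end both of its premises. Permutations are reversible and apply in any context. We use the full list of~\cite[Section~4]{vGH}, with left and right variants and without mix. The only one that copies a subproof is
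\begin{equation}\label{eq:dist}
{\otimes}\big({\with}(\pi_0,\pi_1),\mu\big)\quad\longleftrightarrow\quad
{\with}\big({\otimes}(\pi_0,\mu),{\otimes}(\pi_1,\mu)\big).
\end{equation}
From right to left it requires the two copies of $\mu$ to be identical.

\begin{definition}[distance]
For proofs $\pi,\nu$ with the same conclusion, $d(\pi,\nu)$ is the least number of permutations leading from $\pi$ to $\nu$. The proofs are \emph{equivalent}, written $\pi\sim\nu$, when it is finite.
\end{definition}

\subsection{Slices}

\begin{definition}[slice, linking]
Let $\theta$ be a valuation of all the $\with$ occurrences. The \emph{slice} of $\pi$ at $\theta$ consists of the rules $u$ with $\rho_u\subseteq\theta$. Each of its axioms determines a pair of atom occurrences, called a \emph{link}, and $\lambda_\pi(\theta)$ is the set of these links. We write $\pi\equiv\nu$ if the two proofs have the same conclusion and $\lambda_\pi(\theta)=\lambda_\nu(\theta)$ for every $\theta$.
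\end{definition}

Permutations preserve every $\lambda_\pi(\theta)$, so $\pi\sim\nu$ implies $\pi\equiv\nu$. The converse is known~\cite{vGH,B15}, and Theorem~\ref{th:quad} will give a quantitative proof of it.

\begin{lemma}[slices]\label{lem:slice}
Let $\rho_u\subseteq\theta$. The links of $\lambda_\pi(\theta)$ with an atom in $F_u$ are exactly those of $\lambda_{\pi_u}(\theta)$. In particular they lie inside $F_u$ and depend only on the values of $\theta$ on $F_u$. Every formula of $\Gamma_u$ contains a linked atom.
\end{lemma}

\begin{proof}
Two branches of a slice part at a $\otimes$ rule $x$, and $F_{x_0}\cap F_{x_1}=\varnothing$. So an axiom of the slice that is not in $\pi_u$ has no atom in $F_u$. The last assertion follows by induction on $\pi_u$.
\end{proof}

\subsection{Projections}

For the rest of this section we fix $\pi\equiv\nu$ and write $\lambda(\theta)$ for their common linking. The letter $u$ denotes a rule of $\pi$ and $v$ a rule of $\nu$. Every statement has a symmetric version in which the two proofs change roles.

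\begin{definition}[meeting rules]
The rules $u$ and $v$ \emph{meet} if $\rho_u\cup\rho_v$ is consistent and $F_u\cap F_v\neq\varnothing$. The outermost occurrences in $F_u\cap F_v$ then form a sequent $\Gamma_{uv}$.
\end{definition}

The $\otimes$ case of the next lemma is a form of the classical fact that two overlapping subnets of a multiplicative proofnet intersect in a subnet~\cite{BW}.

\begin{lemma}[premises]\label{lem:meet}
Suppose that $u$ and $v$ meet.
\begin{enumerate}
\item If $u$ is an axiom, then $F_u\subseteq F_v$.
\item If $c_u\in F_v$, then every premise of $u$ meets $v$.
\item If $c_u\notin F_v$, then some premise of $u$ meets $v$, and every such premise $u'$ satisfies $F_{u'}\cap F_v=F_u\cap F_v$. There are two such premises exactly when $u$ is a $\with$ rule and $c_u\notin\dom\rho_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\theta\supseteq\rho_u\cup\rho_v$. Links are those of $\lambda(\theta)$.

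Part 1 is Lemma~\ref{lem:slice} applied to $v$. For part 2, each $F_{u_i}$ contains an immediate subformula of $c_u$, which lies in $F_v$. No inconsistency arises, since $c_u\notin\dom\rho_v$.

For part 3 we look at the rule $u$. The case of $\parr$ is immediate.

Let $u$ be a $\oplus$ rule. If $F_v$ intersected the discarded side of $c_u$, that side would contain a formula of $\Gamma_v$, hence a linked atom. This contradicts Lemma~\ref{lem:slice} for $u$.

Let $u$ be a $\with$ rule. If $F_v$ intersects side $i$ of $c_u$, then $\nu$ introduces $c_u$ below $v$ and $\rho_v(c_u)=i$. So when $\rho_v(c_u)$ is defined it designates the required premise, and the other premise is inconsistent with $v$. When it is undefined, $F_v$ intersects neither side and both premises qualify.

Let $u$ be a $\otimes$ rule. We must show that $F_v$ does not intersect both $F_{u_0}$ and $F_{u_1}$. Call a set $K$ of occurrences \emph{closed} if it is closed under subformulas and contains both atoms of a link whenever it contains one. Put
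\[
\chi(K)=\#\{\text{links in }K\}-\#\{\otimes\text{ occurrences in }K\text{ that contain a linked atom}\}.
\]
Then $\chi(K\cap K')+\chi(K\cup K')=\chi(K)+\chi(K')$, and $\chi(K)=0$ if $K$ contains no link.

We claim that for every rule $x$ in the slice of either proof, $\chi(F_x)=1$, and $\chi(K)\geq1$ for every closed $K\subseteq F_x$ containing a link. This is clear for axioms. For $\parr$, $\oplus$ and $\with$, passing to the premise in the slice removes nothing that $\chi$ counts. For $\otimes$,
\[
\chi(K)=\chi(K\cap F_{x_0})+\chi(K\cap F_{x_1})-[c_x\in K],
\]
and if $c_x\in K$ then both intersections contain a link. The claim follows by induction.

Applying the claim to $u$, to $v$ and to the last rule of $\pi$, we get
\[
\chi(F_u\cap F_v)=2-\chi(F_u\cup F_v)\leq1.
\]
On the other hand, a nonempty $F_{u_i}\cap F_v$ contains a formula of $\Gamma_{u_i}$ or of $\Gamma_v$, hence a link. If both were nonempty we would have $\chi(F_u\cap F_v)\geq2$, because $c_u\notin F_v$.
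\end{proof}

\begin{definition}[projection]
The \emph{light} premise of a $\with$ rule of $\pi$ or $\nu$ is the one with the smaller subproof, the left one in case of a tie. The other is \emph{heavy}. In part 3 of Lemma~\ref{lem:meet}, the \emph{selected} premise is the one that meets $v$, or the light one if both do.

For $u,v$ that meet, and $r$ the rule applied at $u$, let
\[
P(u,v)=\begin{cases}
r\big(P(u_i,v)\big)_i&\text{if }c_u\in F_v,\\
P(u',v)&\text{otherwise, with $u'$ the selected premise.}
\end{cases}
\]
Symmetrically, $R(u,v)$ is the projection built from the rules of $\nu_v$.
\end{definition}

\begin{remark}\label{rem:local}
The projection $P(u,v)$ is a set of rules of $\pi_u$, with the inherited tree order. This set depends on $v$ only through $F_u\cap F_v$ and the restriction of $\rho_v$ to $F_u$. Hence, if $c_v\notin F_u$, then $P(u,v')=P(u,v)$ for \emph{every} premise $v'$ that meets $u$.
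\end{remark}

\begin{lemma}[projections are proofs]\label{lem:proj}
If $u$ and $v$ meet, then $P(u,v)$ and $R(u,v)$ are proofs of $\Gamma_{uv}$, and $P(u,v)\equiv R(u,v)$.
\end{lemma}

\begin{proof}
We show by induction on $\pi_u$ that $P(u,v)$ proves $\Gamma_{uv}$ and that, for $\theta\supseteq\rho_u\cup\rho_v$, its linking is the part of $\lambda(\theta)$ lying in $F_u\cap F_v$.

For an axiom this is part 1 of Lemma~\ref{lem:meet}. For another rule with $c_u\in F_v$, intersecting with $F_v$ keeps the principal formula whole and restricts the contexts. This gives a correct instance of $r$, and the linking is as stated by Lemma~\ref{lem:slice}.

If $c_u\notin F_v$, then $\Gamma_{u'v}=\Gamma_{uv}$. The valuation $\theta$ can fail to extend $\rho_{u'}$ only at $c_u$, and only when $c_u\notin\dom\rho_v$. In that case we flip $\theta(c_u)$. By Lemma~\ref{lem:slice} for $v$ this changes no link in $F_v$. It does not change the linking of $P(u',v)$ either, since $c_u$ does not occur in its conclusion. The induction hypothesis now applies.

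The same holds for $R(u,v)$. As $\rho_u\cup\rho_v$ assigns no variable of $\Gamma_{uv}$, the two projections agree at every valuation.
\end{proof}

\subsection{Moving a rule down}

Suppose that $u$ and $v$ meet, that $c_v\in F_u$ and that $v$ is not an axiom. Let $r$ and $s$ be the rules applied at $u$ and $v$. Then $R(u,v)=s(R(u,v_j))_j$, so
\[
Q(u,v)=s\big(P(u,v_j)\big)_j
\]
is also a proof of $\Gamma_{uv}$. We now describe how to pass from $P(u,v)$ to $Q(u,v)$.

\begin{lemma}[one step]\label{lem:step}
In this situation:
\begin{enumerate}
\item[(a)] If $c_u\notin F_v$ and $u'$ is the selected premise, then $P(u,v)=P(u',v)$ and $Q(u,v)=Q(u',v)$.
\item[(b)] If $c_u=c_v$, then $P(u,v)=Q(u,v)$.
\item[(c)] Otherwise, let $I=\{i: c_v\in F_{u_i}\}$ and $J=\{j: c_u\in F_{v_j}\}$. Let $T$ be obtained from $P(u,v)$ by replacing $P(u_i,v)$ with $Q(u_i,v)$ for each $i\in I$.

If $(r,s)\neq({\with},{\otimes})$, one permutation turns $T$ into $Q(u,v)$.

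If $(r,s)=({\with},{\otimes})$, let $u_\ell,u_h$ be the light and heavy premises of $u$, and let $v_b$ be the premise of $v$ with $b\notin J$. Then
\begin{equation}\label{eq:merge}
P(u_h,v_b)\equiv R(u_h,v_b)=R(u_\ell,v_b)\equiv P(u_\ell,v_b).
\end{equation}
Once the subproof $P(u_h,v_b)$ of $T$ is replaced by $P(u_\ell,v_b)$, one permutation gives $Q(u,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $c_v\in F_{u'}$ by Lemma~\ref{lem:meet}. Moreover $F_{v_j}\subseteq F_v$, and $\rho_{v_j}$ and $\rho_v$ can differ only at $c_v\neq c_u$. So $u'$ is also the selected premise for each $v_j$.

(b) Each $u_i$ meets $v$, and $c_v\notin F_{u_i}$. By Lemma~\ref{lem:meet}, some premise $v'$ meets $u_i$ and satisfies $F_{v'}\supseteq F_{u_i}\cap F_v$. This set contains the immediate subformulas of $c_u$ kept by $u_i$. Hence $r=s$, with the same side in the case of $\oplus$, and $v'=v_i$. Symmetrically, $u_i$ is the selected premise for $v_i$. Remark~\ref{rem:local} gives $P(u_i,v)=P(u_i,v_i)=P(u,v_i)$.

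(c) Here $c_u$ and $c_v$ are distinct formulas of $\Gamma_{uv}$. The set $I$ contains all premises of $u$, unless $r=\otimes$, when it contains exactly one. The same holds for $J$ and $s$. The proof $T$ ends with $s$ above $r$. The subproofs above these rules are the $P(u_i,v_j)$ for $i\in I$, and $P(u_i,v)$ for $i\notin I$.

We compute the premises of $Q(u,v)$. For $j\in J$ we have $P(u,v_j)=r(P(u_i,v_j))_i$, where $P(u_i,v_j)=P(u_i,v)$ for $i\notin I$ by Remark~\ref{rem:local}. For $j\notin J$ we have $P(u,v_j)=P(u_i,v_j)$, with $u_i$ the selected premise. Then $F_{u_i}$ contains an immediate subformula of $c_v$, so $i\in I$.

If $r\neq{\with}$ then $I$ is a singleton, and if $s\neq\otimes$ there is no $j\notin J$. In both cases $Q(u,v)$ is exactly $T$ with $r$ and $s$ permuted.

In the remaining case both premises of $u$ meet $v_b$, so $P(u,v_b)=P(u_\ell,v_b)$. The equality in~\eqref{eq:merge} is the symmetric form of Remark~\ref{rem:local}, and the two equivalences come from Lemma~\ref{lem:proj}. After the replacement, \eqref{eq:dist} applies from right to left and yields $Q(u,v)$.
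\end{proof}

\section{Finding the permutations}\label{sec:find}

It remains to carry out the replacement in the last case of Lemma~\ref{lem:step}. Comparing the two ends of~\eqref{eq:merge} directly gives a short sequence. Passing through its middle term keeps every subproblem described by two pointers.

\subsection{A quadratic bound}

\begin{theorem}[distance]\label{th:quad}
If $\pi\equiv\nu$, then $d(\pi,\nu)\leq|\pi|\,|\nu|$.
\end{theorem}

\begin{proof}
We use induction on $|\pi|+|\nu|$. By symmetry assume $m=|\pi|\leq n=|\nu|$. Let $v$ be the last rule of $\nu$ and $s$ the rule applied there. If $v$ is an axiom then $\pi=\nu$, so suppose it is not. Every rule $u$ of $\pi$ meets $v$, and $P(u,v)=\pi_u$.

For $u$ with $c_v\in F_u$, put $\delta(u)=|\pi_u|-|Q(u,v)|$ if $s=\otimes$, and $\delta(u)=0$ otherwise. We prove by an inner induction on $\pi_u$ that
\begin{equation}\label{eq:pull}
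d\big(\pi_u,Q(u,v)\big)\leq|\pi_u|+n\,\delta(u).
\end{equation}
Case (a) of Lemma~\ref{lem:step} does not occur and case (b) is trivial. In case (c), we reach $T$ in at most
\[
|\pi_u|-1+n\sum_{i\in I}\delta(u_i)
\]
steps.

If $(r,s)\neq({\with},{\otimes})$, one more step suffices. Moreover $\delta(u)=\sum_{i\in I}\delta(u_i)$, because permuting $\otimes$ with $\parr$, $\oplus$ or $\otimes$ preserves size.

If $(r,s)=({\with},{\otimes})$, let $k=|P(u_h,v_b)|$. The two ends of~\eqref{eq:merge} have total size less than $m\leq n$. By the outer induction, the replacement costs at most $kn$ steps. The final permutation erases the replaced subproof and one $\otimes$ rule, so
\[
\delta(u)=\delta(u_0)+\delta(u_1)+k+1.
\]
This proves~\eqref{eq:pull}.

Now let $u$ be the last rule of $\pi$. We have $P(u,v_j)\equiv R(u,v_j)=\nu_{v_j}$, so the outer induction gives
\[
d(\pi,\nu)\leq m+n\,\delta(u)+\sum_j|P(u,v_j)|\,|\nu_{v_j}|.
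\]
If $s\neq\otimes$, this is at most $m+m(n-1)=mn$. If $s=\otimes$, then $\sum_j|P(u,v_j)|=m-\delta(u)-1$, and the bound is at most $m+n(m-1)\leq mn$.
\end{proof}

\begin{example}[optimality]\label{ex:lower}
Let $A_0=\alpha$, $B_0=\alpha^\star$, $A_{i+1}=A_i\oplus\beta$ and $B_{i+1}=B_i\oplus\beta$. A proof of $A_k,B_k$ is an axiom followed by a shuffle of two chains of $k$ rules, so it has size $n=2k+1$. A permutation reverses the order of exactly one pair of rules from different chains. The two proofs in which one chain entirely precedes the other are therefore at distance $k^2=(n-1)^2/4$.
\end{example}

\subsection{A \Logspace{} construction}

Fix $\pi\equiv\nu$, of sizes $m$ and $n$. We define two kinds of \emph{tasks}. The task $E(u,v)$ rewrites $P(u,v)$ into $R(u,v)$. The task $X(u,v)$ rewrites $P(u,v)$ into $Q(u,v)$, whenever the latter is defined.

\begin{definition}[tasks]
The task $E(u,v)$ proceeds as follows.
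\begin{itemize}
\item If $v$ is an axiom, it does nothing: both projections are this axiom.
\item If $c_v\notin F_u$, it runs $E(u,v')$ for the selected premise $v'$.
\item Otherwise it runs $X(u,v)$, then each $E(u,v_j)$ on the corresponding premise.
\end{itemize}
The task $X(u,v)$ follows the cases of Lemma~\ref{lem:step}.
\begin{itemize}
\item In case (a) it runs $X(u',v)$, and in case (b) it does nothing.
\item In case (c) it first runs $X(u_i,v)$ for each $i\in I$. If $(r,s)=({\with},{\otimes})$, it then runs $E(u_h,v_b)$ on the subproof $P(u_h,v_b)$, followed by $E(u_\ell,v_b)$ \emph{backwards} in the same place. It ends with one permutation.
\end{itemize}
\end{definition}

These tasks are correct by Remark~\ref{rem:local} and Lemma~\ref{lem:step}. Each call either moves $u$ or $v$ upwards, or passes from $E(u,v)$ to $X(u,v)$. The recursion therefore has depth $O(m+n)$.

To count the steps we give each projection a weight. Let $\kappa_i=2$ if $u_i$ is the light premise of a $\with$ rule, and $\kappa_i=1$ otherwise. Put
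\[
w(u,v)=\begin{cases}
1+\sum_i\kappa_i\,w(u_i,v)&\text{if }c_u\in F_v,\\
w(u',v)&\text{otherwise, with $u'$ the selected premise.}
\end{cases}
\]
Thus $w(u,v)$ is the sum of $2^{g(x)}$ over the rules $x$ of $P(u,v)$, where $g(x)$ counts the $\with$ rules of $P(u,v)$ that have $x$ on their light side. In particular it depends only on the set of rules $P(u,v)$.

\begin{lemma}[budgets]\label{lem:budget}
Let $B_E(u,v)=w(u,v)\,|\nu_v|$, with value $0$ if $u$ and $v$ do not meet, and let
\[
B_X(u,v)=B_E(u,v)-\sum_jB_E(u,v_j).
\]
Call these the budgets of $E(u,v)$ and $X(u,v)$. The budget of every task is nonnegative. It is at least the sum of the budgets of the tasks it calls, plus one if it performs a permutation itself. Moreover $B_E(u,v)\leq m^{\log_23}\,n$.
\end{lemma}

\begin{proof}
For $E$ the inequality follows from the definition of $B_X$ and from Remark~\ref{rem:local}. That remark also shows that $B_X(u,v)\geq0$ whenever $u,v$ meet and $c_v\notin F_u$, since then $w(u,v_j)=w(u,v)$ for every $v_j$ meeting $u$.

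For $X$ we use induction on $\pi_u$. In case (a) the budget is unchanged. In case (b), $w(u,v_j)=w(u_j,v)\leq w(u,v)$, so the budget is nonnegative. In case (c),
\begin{align*}
B_E(u,v)&=|\nu_v|+\textstyle\sum_i\kappa_iB_E(u_i,v),\\
B_E(u,v_j)&=|\nu_{v_j}|+\textstyle\sum_i\kappa_iB_E(u_i,v_j)&&(j\in J),\\
B_E(u,v_b)&=B_E(u',v_b)&&(b\notin J),
\end{align*}
where $u'$ is the premise selected for $v_b$. Subtracting,
\[
B_X(u,v)\geq1+\sum_i\kappa_iB_X(u_i,v)
+\sum_{b\notin J}\Big(\sum_i\kappa_iB_E(u_i,v_b)-B_E(u',v_b)\Big).
\]
Every $B_X(u_i,v)$ is nonnegative, and so is the last sum. When $(r,s)=({\with},{\otimes})$ we have $u'=u_\ell$, and that sum equals $B_E(u_\ell,v_b)+B_E(u_h,v_b)$. This pays for the two calls to $E$.

Finally let $q=\log_23$. For $0\leq a\leq b$ we have $2a^q+b^q\leq(a+b)^q$, because $(a+b)^q-b^q$ is nondecreasing in $b$ and equals $2a^q$ at $b=a$. Induction on $\pi_u$ now gives $w(u,v)\leq|\pi_u|^q$.
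\end{proof}

\begin{theorem}[computing the permutations]\label{th:log}
Given $\pi\equiv\nu$, a sequence of at most $m^{\log_23}\,n$ permutations from $\pi$ to $\nu$, with all its intermediate proofs, can be computed in logarithmic space.
\end{theorem}

\begin{proof}
The sequence is the one produced by the task $E$ on the last rules of $\pi$ and $\nu$. Lemma~\ref{lem:budget} bounds its length. We must run this task without a stack.

An occurrence lies in $F_v$ if and only if it is a subformula of a principal formula, or an atom of an axiom, of $\nu_v$. The valuation $\rho_v$ is read off the path below $v$. So meeting and selection can be tested in logarithmic space. A rule $x$ of $\pi_u$ belongs to $P(u,v)$ if and only if $c_x\in F_v$ and the path from $u$ to $x$ takes the selected premise at every rule $y$ with $c_y\notin F_v$. Hence $P$, $Q$ and $R$ can be printed from $(u,v)$ in logarithmic space. Weights are polynomially bounded sums over these rules, so budgets are computable in logarithmic space too.

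Each task consists of at most five phases, each of which is a call or a single permutation. To a task with budget $B$ we assign the interval $[0,B)$. We give its phases consecutive subintervals in order of execution, of length the budget for a call and $1$ for a permutation. They fit by Lemma~\ref{lem:budget}, possibly leaving an unused remainder. A task run backwards has its phases in reverse order, each run backwards.

Given an index $t$ in the interval of the initial task, we descend into the phase containing $t$, subtract the start of its subinterval, and repeat. We store only the kind of the current task, the pointers $u,v$, a direction bit and the offset. The descent ends either in an unused remainder or at a permutation. As $t$ increases, every step of the sequence is reached once, in order.

The proof obtained after such a step has the form $C_1[C_2[\cdots C_k[\tau]\cdots]]$. Here $\tau$ is the result of the permutation, and $C_l$ is the context in which the $l$th task of the descent makes its call. Each of these pieces consists of a bounded number of rules and projections, determined by its task and phase. To print the proof as a term, we print the parts of $C_1,\dots,C_k$ left of the hole, then $\tau$, then the parts of $C_k,\dots,C_1$ right of the hole. Whenever $C_l$ is needed we recompute it by descending again from $t$, which takes one more counter.

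The algorithm prints $\pi$, then does this for each $t$ that reaches a permutation.
\end{proof}

\section{Equivalence of \bdd{} in subquadratic time}\label{sec:bdd}

Example~\ref{ex:lower} shows that performing the permutations takes quadratic time in the worst case. We now show that deciding equivalence takes less.

\subsection{Reduction to signed sums}

\begin{definition}[signed sum]
A \emph{cube} over $k$ variables is a word $z\in\{0,1,*\}^k$. It denotes the function of $\theta\in\{0,1\}^k$ that equals $1$ if $\theta_j=z_j$ whenever $z_j\neq*$, and $0$ otherwise. A \emph{signed sum} is a list of cubes with coefficients $\pm1$, repetitions allowed. It \emph{vanishes} if the integer-valued function it denotes is identically zero.
\end{definition}

Each partial valuation $\rho_x$ is a cube. A slice contains at most one axiom with a given link $e$. So the indicator of $e\in\lambda_\pi(\theta)$ is the sum of the cubes $\rho_x$ over the axioms $x$ of $\pi$ with link $e$. Give the axioms of $\pi$ the sign $+$ and those of $\nu$ the sign $-$. Then $\pi\equiv\nu$ if and only if the signed sum of each link vanishes. These sums have at most $N$ terms in total and are found by sorting the axioms.

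For \bdd, one traversal removes \texttt{DontCare} nodes, tests on constants and repeated tests on a branch. A tree then denotes the sum of the cubes of its leaves labeled $1$. Equivalence of two trees is again the vanishing of a signed sum.

Writing out all these cubes could already take quadratic time. We avoid this by naming blocks, as in~\cite{KMR}.

\begin{lemma}[comparing cubes]\label{lem:cubes}
After $O(N\log^2N)$ preprocessing time, each of the following takes $O(\log N)$ time: reading a letter of one of these cubes, and finding the first position $j\geq i$ at which two of them differ, if there is one.
\end{lemma}

\begin{proof}
Pad $k$ to a power of two and represent a cube by a complete binary tree over its letters. Name each internal node by looking up the pair of names of its children in a balanced search tree, creating a new name when the pair is new. Two dyadic blocks of the same length are then equal exactly when their names are equal.

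The cube of a node of an input tree differs from that of its parent in at most one letter. It therefore needs $O(\log N)$ lookups, and shares all other nodes.

A letter is read by one descent. To compare two suffixes, split them into $O(\log N)$ dyadic blocks, find the first pair of blocks with different names, and descend into it.
\end{proof}

\subsection{Testing a signed sum}

\begin{lemma}[vanishing]\label{lem:zero}
Fix $p>\log_{3/2}2=1.7095\ldots$ After the preprocessing of Lemma~\ref{lem:cubes}, one can decide whether a signed sum of $L\leq N$ of these cubes vanishes in time $O(L^p\log^2N)$.
\end{lemma}

\begin{proof}
An instance is a nonempty signed sum of suffixes of cubes, all starting at the same position $i$. If the suffixes are all equal, the sum vanishes exactly when the coefficients add up to zero.

Otherwise let $j$ be the first position at which they do not all agree. The letters before $j$ contribute a common nonzero factor in separate variables, which we drop. Split the terms into three classes according to their letter at $j$. Let $D_0,D_1,D_*$ be the signed sums of their suffixes after $j$. What remains is
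\[
(1-\theta_j)D_0+\theta_jD_1+D_*,
\]
and it vanishes if and only if
\[
D_0=D_1=-D_*.
\]
Any two of the three pairwise equalities imply the third. Let $a\geq b\geq c$ be the sizes of the classes, so that $b\geq1$. We recursively test the two equalities that involve the smallest class. They are signed sums with $a+c$ and $b+c$ terms, and in each of them only signs in the smallest class need to change.

We store an instance in a balanced search tree with subtree sizes, sorted lexicographically by suffix. The position $j$ is found by comparing the first and last terms. The classes are intervals, whose sizes are found by binary search. We delete the two smaller classes. The largest remains sorted by its suffixes after $j$, and we insert a copy of the smallest class into it. The other instance is built by insertions. By Lemma~\ref{lem:cubes} all this takes $O(b\log^2N)$ time.

In units of $O(\log^2N)$, an instance with $L$ terms thus costs at most $L$ if it makes no call. Otherwise it costs $b$ plus the cost of its two calls. Put $\gamma=1-2(2/3)^p>0$ and $\beta=b/L\leq1/2$. We have $a+c=(1-\beta)L$ and $b+c\leq\min(2\beta,1-\beta)L$.

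The function $(1-\beta)^p+(2\beta)^p$ is convex, with value $1$ at $0$ and $1-\gamma$ at $1/3$. For $\beta\leq1/3$ it is therefore at most $1-3\gamma\beta$. For $1/3\leq\beta\leq1/2$ we have $2(1-\beta)^p\leq1-\gamma\leq1-2\gamma\beta$. In both cases
\[
(a+c)^p+(b+c)^p\leq(1-2\gamma\beta)L^p\leq L^p-2\gamma b.
\]
Both calls have fewer than $L$ terms. By induction the cost is at most $\max(1,1/(2\gamma))\,L^p$ units.
\end{proof}

\begin{corollary}[time]\label{cor:time}
Equivalence of \mall{} proofs and equivalence of \bdd{} are decidable in deterministic time $O(N^{1.71})$.
\end{corollary}

\begin{proof}
The relations $\sim$ and $\equiv$ coincide by Theorem~\ref{th:quad}. Choose $\log_{3/2}2<p<1.71$ and apply Lemma~\ref{lem:zero} to each sum. Their sizes $L_e$ add up to at most $N$, so $\sum_eL_e^p\leq N^p$.
\end{proof}

We can now state the main result. For its first part, we run the \Logspace{} decision procedure of~\cite{B15,B17} and, if it accepts, the algorithm of Theorem~\ref{th:log}. The other parts are Theorem~\ref{th:quad}, Example~\ref{ex:lower} and Corollary~\ref{cor:time}.

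\begin{theorem}[main result]\label{th:main}
Consider pairs of \mall{} proofs of the same sequent, with $m$ and $n$ rules and total input size $N$.
\begin{enumerate}
\item A \Logspace{} algorithm either reports that the proofs are inequivalent or outputs a sequence of at most $m^{\log_23}\,n$ rule permutations from one to the other.
\item Equivalent proofs are at most $mn$ permutations apart. For every odd $n$, some pair with $m=n$ is exactly $(n-1)^2/4$ permutations apart.
\item Proof equivalence is decidable in deterministic time $O(N^{1.71})$. So is equivalence of \bdd, ordered or not.
\end{enumerate}
\end{theorem}

\section{Conclusion}

The word problem of \mall{} can be solved constructively in the same space that is needed to decide it. Although rule permutations can make a proof exponentially larger, the greatest distance between equivalent proofs of size at most $n$ is $\Theta(n^2)$.

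Two gaps remain. The sequence computed in logarithmic space is not shown to have quadratic length. The proof of Theorem~\ref{th:quad} takes projections of projections, and we do not know how to follow these with a bounded number of pointers. Also, we have no reason to think that the exponent $1.71$ is optimal. Whether the nearly linear time of fingerprinting can be reached without randomness is left open, even for decision trees.

\end{document}
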